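\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bH}{\overline{\mathcal{H}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\dq}{/^{L}}

\begin{document}

\title[Direct Images, Gauges, and Mazur's Theorem]{Direct Images, Gauges, and Mazur's Theorem without Degeneration or Torsion Hypotheses}
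\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodd has extended Mazur's theorem on Frobenius and the Hodge filtration to gauges over a ring of arithmetic differential operators. He assumes that the cohomology is torsion-free and that the Hodge spectral sequence degenerates. We remove both assumptions for the direct image of a smooth proper normal crossings pair of dimension $n<p$ over $W(k)$, under any morphism to a smooth projective scheme whose special fibre satisfies Sard's theorem. The main step is a characteristic $p$ form of Saito's theorem that such a direct image is strict, with Cohen--Macaulay associated graded. This step needs only a lifting modulo $p^{2}$, and it holds for $n\leq p$, which is the optimal range. We also answer a question of Dodd by showing that degeneration of the Hodge and of the conjugate spectral sequence are not equivalent over a curve.
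\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is Mazur's theorem for a morphism with singular fibres, at a given prime. We start from the classical statement. Let $k$ be a perfect field of characteristic $p>0$, and put $W=W(k)$.

\begin{thm}[Mazur \cite{Ma}, Ogus {\cite[8.26]{BO}}]
Let $X$ be smooth and proper over $k$, with torsion-free crystalline cohomology and degenerate Hodge to de Rham spectral sequence. Let $\Phi$ be the crystalline Frobenius. Then the $r$th step of the Hodge filtration of $H^{i}_{dR}(X)$ is the image of $\Phi^{-1}(p^{r}H^{i}_{crys}(X))$.
\end{thm}

Dodd \cite{D} found a version of this theorem for $\cD$-modules. To a smooth formal scheme $\mathfrak{Y}$ over $W$ he attaches a graded sheaf of algebras $\widehat{\cD}^{(0,1)}_{\mathfrak{Y}}$ over $W[f,v]/(fv-p)$, where $\deg f=1$ and $\deg v=-1$. Its graded modules are called \emph{gauges}. A gauge $\cM$ has two ends, $\cM^{-\infty}=\cM/(v-1)$ and $\cM^{\infty}=\cM/(f-1)$. It is an \emph{$F^{-1}$-gauge} when the $p$-adic completion of $\cM^{\infty}$ is identified with the Frobenius pullback $F^{*}\cM^{-\infty}$. It is \emph{standard} when both ends are $p$-torsion-free, its graded pieces inject into $\cM^{\infty}$, and, after a shift of the grading,
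\[
\cM^{r}=\{m\in\cM^{\infty}\mid p^{r}m\in\cM^{0}\}\qquad\text{for all }r.
\]
For a complex of gauges, the derived reductions $\cM\dq v$ and $\cM\dq f$ encode the Hodge and the conjugate filtration. One says that the \emph{Hodge spectral sequence degenerates} if no $\cH^{i}(\cM\dq v)$ has $f$-torsion, and that the \emph{conjugate spectral sequence degenerates} if no $\cH^{i}(\cM\dq f)$ has $v$-torsion.

\begin{thm}[Dodd {\cite[Theorem 1.7]{D}}]\label{thm:Dodd}
Let $\cM$ be a bounded coherent complex of gauges with an $F^{-1}$-structure. If all the $\cH^{i}(\cM)^{-\infty}$ are $p$-torsion-free and the Hodge spectral sequence degenerates, then all the $\cH^{i}(\cM)$ are standard.
\end{thm}

The basic example comes from a proper morphism $\varphi:X\to Y$ of smooth schemes and a normal crossings divisor $E\subset X$, with complement $j:U\to X$. It is the gauge attached to the direct image $\int_{\varphi}j_{\star}\cO_{U}$. In \cite[\S9]{D} the two hypotheses are obtained from Saito's theory over $\mathbb{C}$ and from generic flatness, so the result applies only after an unspecified set of primes has been discarded. We replace both hypotheses by a bound on $\dim X$ and the following condition on the differential of $\varphi$.

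\begin{defn}
Let $\varphi:X\to Y$ be a proper morphism of smooth varieties over a field, and let $E\subset X$ be a simple normal crossings divisor, possibly empty. Let $\Lambda_{\varphi}\subset T^{*}Y$ be the image of
\[
\{(x,\xi)\in X\times_{Y}T^{*}Y\mid\varphi^{*}\xi=0\text{ in the fibre of }\Omega^{1}_{X}(\log E)\text{ at }x\}.
\]
This is a closed conic subset. We say that $\varphi$ satisfies \emph{Sard's condition} if $\dim\Lambda_{\varphi}\leq\dim Y$.
\end{defn}

The condition always holds in characteristic zero. When $Y$ is a curve, it says that $X$ and the strata of $E$ have smooth generic fibres. It also holds for a resolution of isolated singularities, followed by an embedding into $Y$, if $E$ is exceptional. Our first result is the following.

\begin{thm}\label{thm:strict}
Let $X$ be smooth and proper over $k$, of dimension $n\leq p$, and let $E\subset X$ be a simple normal crossings divisor. Let $Y\subset\PP^{N}$ be smooth and projective, and let $\varphi:X\to Y$ satisfy Sard's condition. Suppose that $(X,E)$ and the morphism $X\to\PP^{N}$ lift to $W_{2}(k)$. Then:

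1) The filtered complex $\int_{\varphi}j_{\star}\cO_{U}$ is strict.

2) Each sheaf $\operatorname{gr}\cH^{i}(\int_{\varphi}j_{\star}\cO_{U})$ on $T^{*}Y$ is zero or Cohen--Macaulay of pure dimension $\dim Y$.
\end{thm}

Over $\mathbb{C}$ these statements are theorems of Saito \cite{S1,S2}. When $Y$ is a point, Theorem \ref{thm:strict} is the theorem of Deligne and Illusie \cite{DI}.

Now suppose that $(X,E,\varphi)$ is defined over $W$. Let $\cM_{\varphi}=\int_{\varphi}j_{\star}D(\cO_{\mathfrak{U}})$ be Dodd's complex of gauges on the formal completion of $Y$. Let $\cL^{i}$ be the quotient of $\cH^{i}(\int_{\varphi}j_{\star}\cO_{U})$ by its $p$-power torsion, and let $\Fil_{r}\cL^{i}$ be the intersection of $\cL^{i}$ with the $r$th step of the Hodge filtration of $\cL^{i}[p^{-1}]$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be smooth and proper over $W$, of relative dimension $n$, with a relative simple normal crossings divisor $E$. Let $Y$ be smooth and projective over $W$, and let $\varphi:X\to Y$ be a morphism whose special fibre satisfies Sard's condition. If $n<p$, the following hold for every $i$.

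1) The quotient of $\cH^{i}(\cM_{\varphi})$ by its $p$-power torsion is a standard $F^{-1}$-gauge. Its piece of degree zero is the completion $\widehat{\cL}^{i}$, so it provides a map $\tau:\widehat{\cL}^{i}\to F^{*}\widehat{\cL}^{i}$.

2) For all $r\geq0$, the image of
\[
\{m\in F^{*}\widehat{\cL}^{i}\mid p^{r}m\in\tau(\widehat{\cL}^{i})\}
\]
in $F^{*}(\cL^{i}/p)$ is $F^{*}(\Fil_{r}\cL^{i}/p)$.

3) The gauge $\cH^{i}(\cM_{\varphi})$ is itself standard if and only if $\cH^{i}(\cM_{\varphi})^{-\infty}$ is $p$-torsion-free.

4) The Hodge and conjugate spectral sequences of $\cM_{\varphi}$ both degenerate.

If $n=p$, then 4) holds, and 1)--3) hold provided that all the $\cH^{i}(\cM_{\varphi})^{-\infty}$ are $p$-torsion-free.
\end{thm}

Thus, for a morphism defined over a number field, Frobenius determines the reduction of Saito's Hodge filtration at every unramified prime $p>\dim X$ of good reduction at which Sard's condition holds. The same is true for intersection complexes (Corollary \ref{cor:IC}).

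Neither the bound nor Sard's condition can be dropped from Theorem \ref{thm:strict}. Petrov \cite[Theorem 1.1]{Pe} has constructed a smooth projective variety of dimension $p+1$ which lifts to $W$ and whose Hodge to de Rham spectral sequence does not degenerate. For a finite morphism over $W$, strictness on the special fibre implies Sard's condition (Proposition \ref{prop:necessary}). In particular, the Hodge spectral sequence of the map $x\mapsto x^{p}$ of $\PP^{1}_{W}$ does not degenerate. Its conjugate spectral sequence does (Example \ref{ex:Frob}), which answers the question in \cite[Remark 4.11]{D} in the negative.

Two questions are left open. We do not know whether parts 1) and 2) of Theorem \ref{thm:main} hold for $n=p$ in the presence of torsion. Also, our proof is global: it covers a proper morphism between nonproper varieties only when that morphism has a compactification satisfying the hypotheses.

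Let us compare with earlier work. Relative degeneration in characteristic $p$ is known for smooth morphisms \cite[\S4]{DI} and for semistable ones \cite{Il}; see \cite{Fa,OV} for coefficients. Torsion in the absolute case is treated by Fontaine and Messing \cite{FM}, Kato \cite{K1} and Faltings \cite{Fa}. For a proper function $X\to\mathbb{A}^{1}$ spread out from characteristic zero, Ogus and Vologodsky \cite[\S4]{OV} prove the Barannikov--Kontsevich theorem by reducing modulo sufficiently large primes; see also \cite{ACH}. Intersection complexes along a normal crossings divisor are studied in \cite{SZ,Zh}. In Theorem \ref{thm:strict} the base has any dimension, no semistability is assumed, and the bound on $p$ does not depend on the singularities of the fibres.

The proof goes as follows. Restrict the direct image to the complement of $N+1$ general hyperplanes in $\PP^{N}$, which is a torus, and take its Mellin transform. Logarithmic forms give a finite free model of this transform, whose differential is a matrix of polynomials of degree at most $n$. The theorem of Deligne and Illusie forces this matrix to vanish at every $\mathbb{F}_{p}$-point, so for $n<p$ it vanishes identically. A residue argument handles $n=p$, and a version over $W$ controls the torsion. A count of multiplicities then carries the result over to gauges.

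The algebraic Mellin transform is that of Loeser and Sabbah \cite{LS}. Imposing zeros along one hyperplane and poles along others recalls Beilinson's basic lemma \cite{Be}. Our model plays the part that the Kontsevich complex plays for one function in \cite{ESY,KKP}.

\subsection{Plan of the Paper}

Section 2 collects facts on filtered direct images and logarithmic de Rham complexes, and proves an interpolation result for complexes over a polynomial ring. Section 3 constructs the Mellin complex and proves Theorem \ref{thm:strict}, together with its refinement over $W$. Section 4 passes to gauges and proves Theorem \ref{thm:main}. Section 5 contains applications and examples. The appendix constructs the divided Frobenius in the logarithmic form that we use.

\subsection{Notations and Conventions}

The letter $R$ stands for $k$ or $W$. Smooth schemes have pure relative dimension, and that of $Y$ is $d_{Y}$. We write $\cD_{Y}$ for the differential operators of level zero, and $\cR_{Y}$ for the Rees algebra of the order filtration, with parameter $f$. A graded $\cR_{Y}$-module $\cE$ has underlying $\cD_{Y}$-module $\cE^{\circ}=\cE/(f-1)$. A filtered complex is strict when the cohomology of its Rees complex has no $f$-torsion.

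We write $C\dq z$ for derived reduction modulo $z$, and $\cE[z]$ for the kernel of $z$. A hat denotes derived $p$-adic completion.

Over $k$, the centre of $\cD_{Y}$ is $\cO_{T^{*}Y'}$, where $Y'$ is the Frobenius twist. The support of a $\cD_{Y}$-module over the centre is its \emph{$p$-support}. We identify the schemes $T^{*}Y'$ and $T^{*}Y$ by the projection.

\section{Preliminaries}

\subsection{Filtered Direct Images}\label{sec:images}

Let $\varphi:X\to Y$ be a proper morphism of smooth $R$-schemes, with $E$ and $U$ as above. In coordinates with $E=\{z_{1}\cdots z_{e}=0\}$, the filtered module $j_{\star}\cO_{U}$ is the quotient of $\cD_{X}$ by the left ideal generated by $\partial_{1}z_{1},\dots,\partial_{e}z_{e},\partial_{e+1},\dots,\partial_{n}$. These operators commute and their symbols form a regular sequence. So $j_{\star}\cO_{U}$ is flat over $R$, and the logarithmic Spencer complex is a filtered resolution of it. Over $W$ it is therefore the module generated by $(z_{1}\cdots z_{e})^{-1}$, as in \cite[\S4.4]{D}.

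Let $\cN_{\varphi}$ be the Rees complex of $\int_{\varphi}j_{\star}\cO_{U}$. It is bounded and coherent. After passing to right modules, the Spencer resolution gives
\begin{equation}\label{eq:N}
\cN_{\varphi}\cong R\varphi_{*}\bigl(\Omega^{\bullet}_{X}(\log E)\otimes_{\cO_{X}}\varphi^{*}\cR_{Y},\ f\nabla\bigr)[n].
\end{equation}
Here $\nabla$ is the pullback connection, and $\Omega^{a}_{X}(\log E)$ has graded degree $n-a$. In particular $\cN_{\varphi}$ vanishes in negative graded degrees.

The next lemma is well known; compare \cite[\S3]{BB}.

\begin{lem}\label{lem:support}
Let $R=k$. The supports of the $\cH^{i}(\cN_{\varphi}\dq f)$ and the $p$-supports of the $\cH^{i}(\cN_{\varphi})^{\circ}$ are contained in $\Lambda_{\varphi}$.
\end{lem}

\begin{proof}
Modulo $f$, the complex inside \eqref{eq:N} is the Koszul complex on $X\times_{Y}T^{*}Y$ of the section $\varphi^{*}\xi$ of $\Omega^{1}_{X}(\log E)$. This gives the first claim.

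For $f=1$ it is locally the Koszul complex of the commuting operators $\nabla_{\theta}$, where $\theta$ runs through the logarithmic coordinate vector fields. The $p$-curvature along $\theta$ is $\nabla_{\theta}^{p}$ or $\nabla_{\theta}^{p}-\nabla_{\theta}$, so it kills the cohomology. In coordinates $t_{l}$ on $Y$, this $p$-curvature equals $\sum_{l}\theta(\varphi^{*}t_{l})^{p}\partial_{t_{l}}^{p}$. Hence the cohomology is supported on the Frobenius twist of the zero locus of $\varphi^{*}\xi$.
\end{proof}

\begin{defn}
A coherent graded $\cR_{Y}$-module $\cE$ over $k$ is \emph{Cohen--Macaulay} if $\cE[f]=0$ and the sheaf $\cE/f$ on $T^{*}Y$ is zero or Cohen--Macaulay of pure dimension $d_{Y}$.
\end{defn}

Both $\cE[f]$ and $\cE/f$ are coherent sheaves on $T^{*}Y$, so this condition is local on $T^{*}Y$. It can also be checked over $\overline{k}$. Theorem \ref{thm:strict} says that the $\cH^{i}(\cN_{\varphi})$ are Cohen--Macaulay.

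Let $\iota:Y\to\PP^{N}$ be a closed immersion with $N>d_{Y}$, and let $\pi:T^{*}\PP^{N}|_{Y}\to T^{*}Y$ be the projection. The functor $\int_{\iota}$ is exact and carries $\cN_{\varphi}$ to $\cN_{\iota\varphi}$. On modules killed by $f$ it is $\pi^{*}$, up to a line bundle. The map $\pi$ is smooth, and it remains surjective when the zero section is removed from its source. Consequently:
\begin{equation}\label{eq:zero}
\cE\text{ is Cohen--Macaulay if }\textstyle\int_{\iota}\cE\text{ is so outside the zero section.}
\end{equation}
Moreover $\Lambda_{\iota\varphi}=\pi^{-1}(\Lambda_{\varphi})$, so Sard's condition passes from $\varphi$ to $\iota\varphi$.

\subsection{Logarithmic de Rham Complexes}

Let $Z$ be a relative simple normal crossings divisor in a smooth scheme $X$ over some ring. For a divisor $G$ supported on $Z$, we abbreviate $\Omega^{a}_{X}(\log Z)\otimes\cO_{X}(G)$ to $\Omega^{a}(G)$. The following residue calculation is standard; see \cite[\S2]{EV} and \cite[\S3]{Ha}.

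\begin{lem}\label{lem:residue}
Let $A\subset Z$ be a smooth divisor along which $G$ has multiplicity $g$. Let $f$ be a scalar, and let $\alpha$ be a closed logarithmic one-form with constant residue $s$ along $A$. For the differential $fd+\alpha\wedge$, the cohomology sheaves of $\Omega^{\bullet}(G)/\Omega^{\bullet}(G-A)$ are killed by $s-gf$.
\end{lem}

\begin{proof}
Take coordinates adapted to $Z$ with $A=\{z=0\}$, and put $\theta=z\partial_{z}$. By Cartan's formula, contraction with $\theta$ is a homotopy between zero and $f\operatorname{Lie}_{\theta}+\alpha(\theta)$. This operator acts on the quotient as $-gf+s$.
\end{proof}

Take $f=1$ and $\alpha=0$. It follows that, over $k$ or $W$, the inclusion
\begin{equation}\label{eq:floor}
\bigl(\Omega^{\bullet}(p\lfloor G/p\rfloor),d\bigr)\subset\bigl(\Omega^{\bullet}(G),d\bigr)
\end{equation}
is a quasi-isomorphism.

\begin{thm}[Deligne--Illusie]\label{thm:DI}
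Let $X$ be smooth and proper over $k$, of dimension $n\leq p$, and suppose that $(X,Z)$ lifts to $W_{2}(k)$. Then for all $i$ and $G$,
\[
\dim H^{i}\bigl(X,(\Omega^{\bullet}(G),d)\bigr)=\sum_{a}\dim H^{i-a}\bigl(X,\Omega^{a}(\lfloor G/p\rfloor)\bigr).
\]
\end{thm}

\begin{proof}
Put $K=F_{*}\Omega^{\bullet}_{X}(\log Z)$, a complex on $X'$ with cohomology sheaves $\Omega^{a}_{X'}(\log Z')$. By \eqref{eq:floor} and the projection formula, it suffices to know that $K$ is the direct sum of its shifted cohomology sheaves. This is true of $\tau_{<p}K$ by \cite[4.2]{DI}.

For $n=p$ we recall the argument of \cite[2.3]{DI}. The Grothendieck dual of $K$ is a shift of $F_{*}\Omega^{\bullet}(-Z)$, which is quasi-isomorphic to $K(-Z')$ by \eqref{eq:floor}. So $\tau_{\geq1}K$ decomposes too. The only remaining obstruction lies in $H^{p+1}(X',\mathcal{H}om(\cH^{p}K,\cH^{0}K))$, which is zero.
\end{proof}

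Over $W$ we use the following form of the theorem of Fontaine--Messing and Kato. A proof is given in the appendix.

\begin{prop}\label{prop:FM}
Let $X$ be smooth and proper over $W$, of relative dimension $n<p$, and let $A$ be a union of components of $Z$. There is a Frobenius-semilinear isomorphism
\[
R\Gamma\bigl(X,(\Omega^{\bullet}(-A),pd)\bigr)\cong R\Gamma\bigl(X,(\Omega^{\bullet}(-A),d)\bigr).
\]
If $A\subset Z_{1}\subset Z$, the isomorphisms for $Z_{1}$ and $Z$ can be chosen compatibly with the inclusions of complexes.
\end{prop}

\subsection{Bockstein Sheaves and Interpolation}

Let $C$ be a bounded coherent complex over a noetherian sheaf of $W$-algebras. We write $\bH^{i}(C)$ for the quotient of $\cH^{i}(C)$ by its $p$-power torsion. The Bockstein spectral sequence has first page $\cB^{i}_{1}(C)=\cH^{i}(C\dq p)$, differentials $\beta_{r}:\cB^{i}_{r}\to\cB^{i+1}_{r}$, and $\cB_{r+1}=\cH(\cB_{r},\beta_{r})$. We will use three of its properties:

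1) $\cB^{i}_{r}(C)=\bH^{i}(C)/p$ for $r\gg0$.

2) $\cH^{i}(C)$ is $p$-torsion-free if and only if every $\beta_{r}$ with target in degree $i$ vanishes.

3) The spectral sequence commutes with exact $W$-linear functors and is unchanged by completion.

Now let $P=R[f,s_{1},\dots,s_{N}]$, with all variables in degree one. A complex of graded $P$-modules is \emph{elementary} if it is quasi-isomorphic to a finite direct sum of shifts, in both gradings, of $P$ and of complexes $[P\xrightarrow{p^{a}}P]$. For $R=k$ such a complex has free cohomology. For $R=W$ all its Bockstein modules are free over $P/p$.

For $m\in\mathbb{Z}^{N}$, let $M(m)$ be the derived specialization of a complex $M$ at $f=1$, $s=-m$. Put $|m|=\sum m_{l}$ and
\[
\Delta=\{m\in\mathbb{Z}_{\geq0}^{N}\mid|m|\leq p-1\}.
\]
A polynomial over $k$ of degree at most $p-1$ which vanishes on $\Delta$ is zero. Indeed, the products $\prod_{l}\binom{s_{l}}{m_{l}}$ for $m\in\Delta$ form a basis of these polynomials, and their matrix of values on $\Delta$ is unitriangular.

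\begin{prop}\label{prop:interpolation}
Let $R=W$, and let $M$ be a bounded complex of finite graded free $P$-modules, with generators in degrees $0,\dots,p-1$. Let $M^{\sharp}$ be its specialization at $f=p$, $s=0$. If $M(m)$ is quasi-isomorphic to $M^{\sharp}$ for all $m\in\Delta$, then $M$ is elementary.
\end{prop}

\begin{proof}
We use induction on the total rank. We may assume that the differential $\delta$ is nonzero. Write $\delta=p^{a}\delta'$ with $\delta'\not\equiv0\bmod p$. The entries of $\delta'$ are homogeneous of degree at most $p-1$, so $\delta'(1,-m)\not\equiv0\bmod p$ for some $m\in\Delta$.

The complexes $M(m)$ and $M^{\sharp}$ of free $W$-modules are quasi-isomorphic and have the same rank in each degree. Hence they are isomorphic as complexes, and $\delta'(p,0)\not\equiv0\bmod p$. An entry of positive degree takes a value divisible by $p$ at $(p,0)$. So some entry of $\delta'$ is a unit of $W$.

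The complex with differential $\delta'$ therefore has a contractible summand $[P\xrightarrow{1}P]$, up to shifts. This says that $M=M'\oplus[P\xrightarrow{p^{a}}P]$. By cancellation for finitely generated $W$-modules, $M'$ satisfies the same hypothesis.
\end{proof}

\section{The Mellin Complex}

In this section $k$ is algebraically closed, $X$ is smooth and proper over $R$, and $E$ is a relative simple normal crossings divisor.

\subsection{Construction}

Let $\psi:X\to\PP^{N}$ be a morphism and put $L=\psi^{*}\cO(1)$. Given homogeneous coordinates $x_{0},\dots,x_{N}$, let $A_{l}\subset X$ be the zero scheme of $x_{l}$. We call the coordinates \emph{transverse} if each $A_{l}$ is a smooth divisor, possibly empty, and
\[
Z=E+A_{0}+\dots+A_{N}
\]
is a reduced relative simple normal crossings divisor. We say that \emph{general} coordinates have a property if it holds whenever their reduction lies in a certain dense open subset of $GL_{N+1}(k)$.

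\begin{lem}\label{lem:transverse}
If the special fibre of $\psi$ satisfies Sard's condition, then general coordinates are transverse.
\end{lem}

\begin{proof}
As $X$ is proper, we may assume $R=k$. The variety $\PP(T^{*}\PP^{N})$ is homogeneous of dimension $2N-1$. Both $\PP(\Lambda_{\psi})$ and the projectivized conormal bundle of a linear subspace have dimension at most $N-1$. So for general coordinates, no nonzero conormal vector of a coordinate subspace lies in $\Lambda_{\psi}$. This is the dimension statement in \cite[Theorem 2(i)]{Kl}, which holds in every characteristic.

Let $x\in X$, and take local equations of the $A_{l}$ passing through $x$. By the above, their differentials are linearly independent in the fibre of $\Omega^{1}_{X}(\log E)$. Together with the equations of the branches of $E$, they are therefore part of a coordinate system at $x$.
\end{proof}

Fix transverse coordinates. Put $t_{l}=x_{l}/x_{0}$, and let $T\subset\PP^{N}$ be the torus where all $x_{l}$ are nonzero. We regard $P=R[f,s_{1},\dots,s_{N}]$ as a subring of $\Gamma(T,\cR_{\PP^{N}})$ by setting $s_{l}=ft_{l}\partial_{t_{l}}$. Put $s_{0}=-s_{1}-\dots-s_{N}$. Let $\Sigma\subset P$ be the multiplicative set generated by the elements $s_{l}-gf$ with $0\leq l\leq N$ and $g\in\mathbb{Z}$.

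\begin{defn}
For $c\in\mathbb{Z}$, the \emph{Mellin complex} is the complex of graded $P$-modules
\[
M_{c}=R\Gamma\Bigl(X,\bigl(\Omega^{\bullet}(-cA_{0})\otimes_{R}P,\ fd+\sum_{l=1}^{N}s_{l}\dlog t_{l}\wedge\bigr)\Bigr).
\]
Forms have logarithmic poles along $Z$, and $a$-forms have graded degree $n-a$.
\end{defn}

\begin{lem}\label{lem:Mellin}
1) $M_{c}$ has a minimal model $(V\otimes_{R}P,\delta)$, with $V$ finite free over $R$ and $\delta\equiv0\bmod(p,f,s)$. We have
\[
V^{i}\otimes_{R}k=\bigoplus_{a}H^{i-a}\bigl(X_{k},\Omega^{a}_{X_{k}}(\log Z)\otimes L^{-c}\bigr),
\]
with the $a$th summand in graded degree $n-a$. In particular, the entries of $\delta$ are homogeneous of degree at most $n$.

2) For $m\in\mathbb{Z}^{N}$ we have $M_{c}(m)\cong R\Gamma(X,(\Omega^{\bullet}(G),d))$, where
\[
G=m_{1}A_{1}+\dots+m_{N}A_{N}-(c+|m|)A_{0}.
\]

3) If $\cN_{\psi}$ is regarded as a complex of right modules, then
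\[
\Sigma^{-1}M_{c}[n]\cong\Sigma^{-1}R\Gamma(T,\cN_{\psi}).
\]
\end{lem}

\begin{proof}
A \v{C}ech complex shows that the formation of $M_{c}$ commutes with derived base change on $P$. The filtration by the degree of forms shows that $M_{c}$ is perfect. It therefore has a minimal graded free model, and reduction modulo $(p,f,s)$ identifies the generators. This proves 1). The isomorphism in 2) is multiplication by $\prod t_{l}^{-m_{l}}$.

For 3), note that $\cR_{T}=\cO_{T}\otimes_{R}P$. By \eqref{eq:N}, the complex $R\Gamma(T,\cN_{\psi})[-n]$ is given by the formula for $M_{c}$, with poles of every order allowed along the $A_{l}$. The form $\sum s_{l}\dlog t_{l}$ has residue $s_{l}$ along $A_{l}$, for $0\leq l\leq N$. By Lemma \ref{lem:residue}, raising the order of a pole is a quasi-isomorphism once $\Sigma$ is inverted. Now pass to the colimit.
\end{proof}

The next proposition turns information about Mellin complexes into local information on the cotangent bundle.

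\begin{prop}\label{prop:local}
Let $\iota:Y\to\PP^{N}$ be a closed immersion of smooth $R$-schemes with $N>d_{Y}$, and let $\cN$ be a bounded coherent complex of graded $\cR_{Y}$-modules. Suppose that, for general coordinates, $\Sigma^{-1}R\Gamma(T,\int_{\iota}\cN)$ is the localization of an elementary complex. If $R=k$, all the $\cH^{i}(\cN)$ are Cohen--Macaulay. If $R=W$, all the $\cB^{i}_{r}(\cN)$ are Cohen--Macaulay.
\end{prop}

\begin{proof}
Let $\cE$ be the image under $\int_{\iota}$ of one of the modules in question. By exactness, $\Sigma^{-1}\Gamma(T,\cE)$ is finite free over $\Sigma^{-1}k[f,s]$. We have $T^{*}T_{k}=T_{k}\times\operatorname{Spec}k[s]$. On a module killed by $f$, inverting $\Sigma$ amounts to restricting to the open set
\[
O=\{s_{0}s_{1}\cdots s_{N}\neq0\}\subset T^{*}T_{k}.
\]
So $\cE[f]$ vanishes on $O$, and $Q=\Gamma(O,\cE/f)$ is finite free over the regular ring $S=k[s][(s_{0}\cdots s_{N})^{-1}]$.

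Take a closed point of the support of $Q$, and a regular system of parameters of $S$ at its image. These parameters form a $Q$-regular sequence of length $N$, and the quotient has finite length. Thus $\cE$ is Cohen--Macaulay on $O$.

Any given nonzero covector lies in $O$ for general coordinates, because $\PP(T^{*}\PP^{N})$ is homogeneous. We conclude by \eqref{eq:zero}.
\end{proof}

\subsection{The Mellin Complex over $k$}

Let $R=k$. Fix transverse coordinates, and suppose that $(X,Z)$ lifts to $W_{2}(k)$.

\begin{prop}\label{prop:zeros}
Suppose $n\leq p$ and $1\leq c\leq N$. Then the differential of the minimal model of $M_{c}$ satisfies $\delta(1,s)=0$ for all $s\in\mathbb{F}_{p}^{N}$. If $n<p$, then $\delta=0$.
\end{prop}

\begin{proof}
Put $h^{i}(c)=\sum_{a}\dim H^{i-a}(X,\Omega^{a}_{X}(\log Z)\otimes L^{-c})$, so that $h^{i}(c)=\dim V^{i}$. Let $G=\sum_{l=0}^{N}g_{l}A_{l}$, and put
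\[
c=-\sum g_{l},\qquad c'=-\sum\lfloor g_{l}/p\rfloor.
\]
Theorem \ref{thm:DI} and the Hodge to de Rham spectral sequence give
\begin{equation}\label{eq:count}
h^{i}(c')=\dim H^{i}\bigl(X,(\Omega^{\bullet}(G),d)\bigr)\leq h^{i}(c).
\end{equation}
The number $pc'-c$ is the sum of the remainders of the $g_{l}$ modulo $p$. So the pairs $(c,c')$ which occur are exactly those with
\[
0\leq pc'-c\leq(N+1)(p-1).
\]
These inequalities show that $1\leq c\leq N$ implies $1\leq c'\leq N$. They are satisfied whenever $c$ and $c'$ are adjacent integers of $[1,N]$, in either order, because $p\leq2(p-1)$. Hence $h^{i}$ is constant on $[1,N]$, and \eqref{eq:count} is an equality for every $G$ with $1\leq c\leq N$.

By Lemma \ref{lem:Mellin}, this means that $\dim H^{i}(M_{c}(m))=\dim V^{i}$ for all $i$ and $m$. So $\delta(1,-m)=0$. If $n<p$, the entries of $\delta$ have degree less than $p$, and hence vanish.
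\end{proof}

In dimension $p$, one more kind of entry is possible. We exclude it by using many hyperplanes.

\begin{prop}\label{prop:dimp}
Suppose $n=p$ and $2\leq c\leq N-1$. Suppose also that
\begin{equation}\label{eq:large}
H^{0}(X,\omega_{X}(E)\otimes L^{2-c})=0\quad\text{and}\quad H^{0}(X,\omega_{X}\otimes L^{c+1-N})=0.
\end{equation}
Then the minimal model of $M_{c}$ has $\delta=0$.
\end{prop}

\begin{proof}
Put $\sigma_{i}=s_{i}^{p}-f^{p-1}s_{i}$. A homogeneous polynomial of degree at most $p$ which vanishes on $\{1\}\times\mathbb{F}_{p}^{N}$ is a linear combination of the $\sigma_{i}$. So Proposition \ref{prop:zeros} gives $\delta=\sum_{i=1}^{N}\sigma_{i}\delta_{i}$. Each $\delta_{i}$ sends the generators of graded degree $p$ to those of graded degree $0$, and kills all other generators. Thus $\delta_{i}$ consists of two maps
\[
\delta_{i}^{b}:H^{b}(X,L^{-c})\to H^{b+1-p}(X,\omega_{X}(Z)\otimes L^{-c}),\qquad b=p-1,\ p.
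\]

For $1\leq l\leq N$, let $M^{(l)}_{c}$ denote the Mellin complex of $A_{l}\to\{x_{l}=0\}=\PP^{N-1}$, with the divisor $E|_{A_{l}}$. As $\dim A_{l}<p$, the minimal models of $M^{(l)}_{c}$ and $M^{(l)}_{c-1}$ have zero differential.

\emph{The case $b=p-1$.} The residue along $A_{l}$ gives a morphism
\[
\rho:M_{c}\dq s_{l}\to M^{(l)}_{c}[-1].
\]
Represent it by a graded chain map of minimal models. Then $\rho\delta=0$. In graded degree $0$, the map $\rho$ is the residue on the cohomology of $\omega_{X}(Z)\otimes L^{-c}$. The $\sigma_{i}$ with $i\neq l$ are linearly independent modulo $s_{l}$, so $\rho\delta_{i}=0$ for $i\neq l$. Thus the forms in the image of $\delta_{i}^{p-1}$ have no residue along any $A_{l}$ with $l\neq0,i$. They are sections of $\omega_{X}(E+A_{0}+A_{i})\otimes L^{-c}$, and so they vanish by \eqref{eq:large}.

\emph{The case $b=p$.} Consider the exact sequence
\[
0\to\Omega^{\bullet}_{X}(\log Z)(-A_{l})\to\Omega^{\bullet}_{X}(\log(Z-A_{l}))\to\Omega^{\bullet}_{A_{l}}(\log(Z-A_{l}))\to0.
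\]
Twist it by $\cO((1-c)A_{0})$, tensor it with $k[f,s_{i}:i\neq l]$, and use the differential $fd+\sum_{i\neq l}s_{i}\dlog t_{i}\wedge$. Multiplication by $t_{l}$ identifies $M_{c}\dq(s_{l}-f)$ with the derived sections of the first term. The connecting morphism is therefore a map
\[
\rho':M^{(l)}_{c-1}[-1]\to M_{c}\dq(s_{l}-f),
\]
which raises graded degrees by one. On minimal models $\delta\rho'=0$.

For $u\in H^{p-1}(A_{l},L^{1-c})$, the element $\rho'(u)$ is the coboundary of $u$ in $H^{p}(X,L^{-c})$, plus multiples of generators of smaller graded degree. The latter are killed by $\delta$. As before, it follows that for $i\neq l$ the map $\delta_{i}^{p}$ kills these coboundaries. In other words, it kills the kernel of
\[
x_{l}:H^{p}(X,L^{-c})\to H^{p}(X,L^{1-c}).
\]
By Serre duality, the image of the transpose of $\delta_{i}^{p}$ consists of sections of $\omega_{X}\otimes L^{c}$ which vanish on every $A_{l}$ with $l\neq0,i$. These are sections of $\omega_{X}\otimes L^{c+1-N}$, and so they vanish by \eqref{eq:large}.
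\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
We may assume that $k$ is algebraically closed and that $X$ is connected. Composing with a linear embedding, we may take $N$ as large as we wish without changing $L$. By Lemma \ref{lem:transverse}, general coordinates are transverse. Lifting them to $W_{2}(k)$ gives a lifting of $(X,Z)$. By Lemma \ref{lem:Mellin} and Proposition \ref{prop:local}, it suffices to find $c$ for which $\delta=0$.

If $n<p$, take $c=1$ and apply Proposition \ref{prop:zeros}. The same works if $\varphi$ is constant, since then $\dlog t_{l}=0$ and $\delta$ can be chosen independent of $s$. Otherwise $L$ has a nonzero effective divisor, so every line bundle has no sections after a sufficiently negative twist by $L$. We can then choose $c$, and afterwards $N$, so that Proposition \ref{prop:dimp} applies.
\end{proof}

\subsection{The Mellin Complex over $W$}

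\begin{thm}\label{thm:overW}
Let $R=W$ and $n<p$. For any transverse coordinates, the complex $M_{1}$ is elementary. Consequently, in the situation of Theorem \ref{thm:main} with $n<p$, all the Bockstein sheaves $\cB^{i}_{r}(\cN_{\varphi})$ are Cohen--Macaulay.
\end{thm}

\begin{proof}
Let $m\in\Delta$. The divisor $G$ of Lemma \ref{lem:Mellin} has $\lfloor G/p\rfloor=-A_{0}$. Hence $M_{1}(m)\cong M_{1}(0)$ by \eqref{eq:floor}. By Proposition \ref{prop:FM}, $M_{1}(0)$ is a Frobenius twist of $M_{1}^{\sharp}$. Such a twist does not change the isomorphism class of a perfect complex of $W$-modules. So Proposition \ref{prop:interpolation} applies to the minimal model of $M_{1}$.

The second assertion may be checked over $W(\overline{k})$. There it follows from Lemmas \ref{lem:transverse} and \ref{lem:Mellin} and Proposition \ref{prop:local}.
\end{proof}

\section{Gauges and Mazur's Theorem}

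In this section $Y$ is smooth and projective over $W$, with special fibre $Y_{k}$ and formal completion $\mathfrak{Y}$.

\subsection{Gauges and Filtered Modules}\label{sec:facts}

We use the following results of \cite{D}.

(a) Frobenius pullback is an exact equivalence $F^{*}$ from graded $\cR_{Y_{k}}$-modules to gauges killed by $v$. At $f=1$ it is Berthelot's equivalence \cite[Lemma 4.15, Theorem 4.19]{D}.

(b) The algebra $\overline{\cR}=\widehat{\cD}^{(0,1)}_{\mathfrak{Y}}/f$ is finite over its centre $\cO_{T^{*}Y_{k}'}[v]$. At $v=1$ we recover $\cD_{Y_{k}}$ and its centre. If $\cG$ is a graded sheaf on $T^{*}Y_{k}$, then $F^{*}\cG$ is killed by $f$ and $v$. As a module over $\cO_{T^{*}Y_{k}'}$, it is locally a sum of $p^{d_{Y}}$ copies of $\cG$ \cite[Propositions 4.17 and 4.18]{D}.

(c) A gauge $\cH$ killed by $p$ is \emph{rigid} if $\cH/v$ has no $f$-torsion and $\cH/f$ has no $v$-torsion. In that case it has no higher Tor over $k[f,v]/(fv)$ with $k[f]$ or $k[v]$, and $\cH[f]\cap\cH[v]=0$ \cite[Lemma 4.8]{D}.

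(d) Completion is exact on coherent modules over the two ends of $\widehat{\cD}^{(0,1)}_{\mathfrak{Y}}$ \cite[Proposition 2.14]{D}.

\begin{defn}
Let $\cM$ be a bounded coherent complex of gauges, and let $\cN$ be a bounded coherent complex of graded $\cR_{Y}$-modules. We say that $\cM$ \emph{realizes} $\cN$ if we are given isomorphisms
\begin{equation}\label{eq:realize}
\cM^{-\infty}\cong\widehat{\cN^{\circ}},\qquad\widehat{\cM^{\infty}}\cong F^{*}\widehat{\cN^{\circ}},\qquad\cM\dq v\cong F^{*}(\cN\dq p),
\end{equation}
such that the last two induce the same isomorphism on the cohomology of $\cM^{\infty}\dq p$.
\end{defn}

The last result that we take from \cite{D} is:

(e) For a proper morphism $\varphi$, the complex $\cM_{\varphi}$ realizes $\cN_{\varphi}$.

On $X$ this is \cite[Example 4.35]{D}. It passes to $Y$ by \cite[Propositions 7.2 and 7.4, Corollary 7.10, Theorem 7.13]{D}. The last two isomorphisms both come from Berthelot's commutation of $F^{*}$ with direct images \cite[3.4]{Ber}. No assumption on torsion or degeneration is involved.

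\subsection{The Conjugate Spectral Sequence}

Let $\Lambda\subset T^{*}Y_{k}$ be closed and conic, and let $\eta$ be the generic point of one of its components. For a coherent sheaf supported on $\Lambda$, we write $\ell_{\eta}$ for its length at $\eta$. The length of a $\cD$-module is taken over the centre.

If $\cH$ is a coherent sheaf supported on $\Lambda\times\operatorname{Spec}k[z]$, then by \cite[Lemma A.2.7]{Fu} its generic length along $\overline{\eta}\times\mathbb{A}^{1}$ equals
\begin{equation}\label{eq:length}
\ell_{\eta}(\cH/z)-\ell_{\eta}(\cH[z]).
\end{equation}
We apply this with $z=f$ and with $z=v$. Related comparisons between the $p$-support and the characteristic variety appear in \cite{Bi}.

\begin{lem}\label{lem:mult}
Let $\cE$ be a coherent graded $\cR_{Y_{k}}$-module without $f$-torsion, such that $\cE^{\circ}$ has $p$-support in $\Lambda$. Then $\cE/f$ is supported on $\Lambda$, and
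\[
\ell_{\eta}(\cE^{\circ})=p^{\dim\overline{\eta}}\,\ell_{\eta}(\cE/f).
\]
\end{lem}

\begin{proof}
The algebra $\cR_{Y_{k}}$ is finite over the central subalgebra $\cO_{T^{*}Y_{k}'}[f]$, which is locally generated by $\cO_{Y_{k}'}$, $f$ and the $(f\partial_{l})^{p}$. We have $\cE\subset\cE[f^{-1}]=\cE^{\circ}[f^{\pm1}]$. Since $\Lambda$ is conic, $\cE$ is supported on $\Lambda\times\mathbb{A}^{1}$, with generic length $\ell_{\eta}(\cE^{\circ})$ along $\overline{\eta}\times\mathbb{A}^{1}$.

At $f=0$ the central subalgebra acts through the Frobenius of $T^{*}Y_{k}$. This multiplies lengths at $\eta$ by $[k(\eta):k(\eta)^{p}]=p^{\dim\overline{\eta}}$. Now use \eqref{eq:length}.
\end{proof}

\begin{lem}\label{lem:conj}
Let $C$ be a bounded coherent complex of graded $\overline{\cR}$-modules, with $\cH^{i}(C\dq v)\cong F^{*}\cG^{i}$. Suppose that all the $\cG^{i}$ have support in $\Lambda$, and that all the $\cH^{i}(C)^{-\infty}$ have $p$-support in $\Lambda$.

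1) We have $\ell_{\eta}(\cH^{i}(C)^{-\infty})\leq p^{d_{Y}}\ell_{\eta}(\cG^{i})$.

2) Suppose that every associated point of $\cG^{i}$ is a generic point of $\Lambda$ at which equality holds. Then $\cH^{i}(C)$ has no $v$-torsion.
\end{lem}

\begin{proof}
Write $\cH^{i}=\cH^{i}(C)$. We have $\cH^{i}[v^{-1}]=(\cH^{i})^{-\infty}[v^{\pm1}]$ and an exact sequence
\[
0\to\cH^{i}/v\to F^{*}\cG^{i}\to\cH^{i+1}[v]\to0.
\]
As $\Lambda$ is conic, $\cH^{i}$ is supported on $\Lambda\times\mathbb{A}^{1}$. By \eqref{eq:length} and fact (b),
\[
p^{d_{Y}}\ell_{\eta}(\cG^{i})=\ell_{\eta}((\cH^{i})^{-\infty})+\ell_{\eta}(\cH^{i}[v])+\ell_{\eta}(\cH^{i+1}[v]).
\]
This proves 1).

For 2), let $\mathcal{T}\subset\cH^{i}$ be the $v$-power torsion. By the last formula, $\mathcal{T}$ vanishes at every associated point of $\cG^{i}$. But $\mathcal{T}/v$ embeds in $\cH^{i}/v$, and hence in $F^{*}\cG^{i}$. So $\mathcal{T}/v=0$. As $\mathcal{T}$ is killed by a power of $v$, it is zero.
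\end{proof}

\subsection{Mazur's Theorem with Torsion}

For a complex $C$ of gauges killed by $p$, let $C_{f}$, $C_{v}$ and $C_{0}$ be its derived tensor products over $k[f,v]/(fv)$ with $k[f]$, $k[v]$ and $k$.

\begin{lem}\label{lem:rigid}
Suppose that no $\cH^{i}(C_{f})$ has $f$-torsion and no $\cH^{i}(C_{v})$ has $v$-torsion. Then $\cH^{i}(C)/v=\cH^{i}(C_{f})$ and $\cH^{i}(C)/f=\cH^{i}(C_{v})$. In particular, $\cH^{i}(C)$ is rigid.
\end{lem}

\begin{proof}
The hypothesis gives $\cH^{i}(C_{f})/f=\cH^{i}(C_{0})=\cH^{i}(C_{v})/v$. The exact sequence
\[
0\to k[f,v]/(fv)\to k[f]\oplus k[v]\to k\to0
\]
then identifies $\cH^{i}(C)$ with the fibre product of $\cH^{i}(C_{f})$ and $\cH^{i}(C_{v})$ over $\cH^{i}(C_{0})$. Both projections are onto. The kernel of the first is $0\times v\cH^{i}(C_{v})=v\cH^{i}(C)$, and the second is symmetric.
\end{proof}

The next theorem takes the place of Theorem \ref{thm:Dodd} when there is torsion.

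\begin{thm}\label{thm:abstract}
Suppose that $\cM$ realizes $\cN$. Suppose that the $\cB^{i}_{1}(\cN)$ are Cohen--Macaulay, and that the $\cB^{i}_{1}(\cN)^{\circ}$ have $p$-support in a closed conic set $\Lambda$ of dimension at most $d_{Y}$.

1) The Hodge and conjugate spectral sequences of $\cM$ degenerate.

2) If all the $\cB^{i}_{r}(\cN)$ are Cohen--Macaulay, then all the $\cB^{i}_{r}(\cM)$ are rigid, and $\bH^{i}(\cM)$ realizes $\bH^{i}(\cN)$.
\end{thm}

\begin{proof}
The first two isomorphisms of \eqref{eq:realize} give isomorphisms of spectral sequences
\begin{equation}\label{eq:ends}
\cB_{r}(\cM)^{-\infty}\cong\cB_{r}(\cN)^{\circ},\qquad\cB_{r}(\cM)^{\infty}\cong F^{*}\cB_{r}(\cN)^{\circ}.
\end{equation}
Put $C^{(0)}=\cM\dq p$ and $\cE^{(0)}=\cN\dq p$. For $r\geq1$, let $C^{(r)}$ and $\cE^{(r)}$ be the complexes $\cB_{r}(\cM)$ and $\cB_{r}(\cN)$ with differential $\beta_{r}$. We prove the following by induction on $r$.

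\smallskip
$(*_{r})$ The complex $C^{(r)}_{v}$ is bounded and coherent. There is an isomorphism $C^{(r)}_{f}\cong F^{*}\cE^{(r)}$ which, at $f=1$, induces on cohomology the second isomorphism of \eqref{eq:ends} for the page $r+1$.
\smallskip

We have $C^{(0)}_{f}=\cM\dq v$ and $C^{(0)}_{v}=\cM\dq f$, so $(*_{0})$ holds by assumption.

Assume $(*_{r})$, and assume that the $\cB^{i}_{r+1}(\cN)$ are Cohen--Macaulay. Then
\[
\cH^{i}(C^{(r)}_{f})\cong F^{*}\cB^{i}_{r+1}(\cN)
\]
has no $f$-torsion. Put $\cG^{i}=\cB^{i}_{r+1}(\cN)/f$. We have
\[
\cH^{i}(C^{(r)}_{v}\dq v)=\cH^{i}(C^{(r)}_{f}\dq f)\cong F^{*}\cG^{i},\qquad\cH^{i}(C^{(r)}_{v})^{-\infty}\cong\cB^{i}_{r+1}(\cN)^{\circ}.
\]
The last module is a subquotient of $\cB^{i}_{1}(\cN)^{\circ}$, so its $p$-support lies in $\Lambda$. By Lemma \ref{lem:mult}, so does the support of $\cG^{i}$.

The associated points of $\cG^{i}$ have dimension $d_{Y}$. They are therefore generic points of $\Lambda$, and Lemma \ref{lem:mult} gives the equality required in Lemma \ref{lem:conj}. Hence $\cH^{i}(C^{(r)}_{v})$ has no $v$-torsion. For $r=0$ this proves 1).

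By Lemma \ref{lem:rigid}, the gauge $\cB^{i}_{r+1}(\cM)$ is rigid, and
\begin{equation}\label{eq:page}
\cB^{i}_{r+1}(\cM)/v\cong F^{*}\cB^{i}_{r+1}(\cN).
\end{equation}
This isomorphism commutes with $\beta_{r+1}$ at $f=1$. Since both sides are graded and $f$-torsion-free, it commutes with $\beta_{r+1}$. By fact (c), the complexes $C^{(r+1)}_{f}$ and $C^{(r+1)}_{v}$ are computed term by term. This proves $(*_{r+1})$.

For large $r$, the isomorphism \eqref{eq:page} reads $\bH^{i}(\cM)/v\cong F^{*}(\bH^{i}(\cN)/p)$. The other two isomorphisms of \eqref{eq:realize} pass to $\bH^{i}$, because completion and $F^{*}$ are exact.
\end{proof}

It remains to express the conclusion in terms of lattices. The second paragraph of the next proof is the torsion-free case of \cite[Proposition 4.9]{D}.

\begin{lem}\label{lem:lattice}
Let $\cH$ be a $p$-torsion-free coherent gauge which realizes a $p$-torsion-free module $\cE$. Suppose that $\cE$ vanishes in negative degrees and that $\cE/p$ has no $f$-torsion. Then parts 1) and 2) of Theorem \ref{thm:main} hold for the gauge $\cH$ and the lattice $\cL=\cE^{\circ}$, where $\cL[p^{-1}]$ is filtered by the images of the $\cE^{r}[p^{-1}]$.
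\end{lem}

\begin{proof}
Each map $f:\cE^{r}\to\cE^{r+1}$ is a map of $W$-flat coherent sheaves on the proper scheme $Y$, and it is injective modulo $p$. So it is injective with $W$-flat cokernel. Thus $\cE^{r}=\Fil_{r}\cL$.

Since $fv=p$, both $f$ and $v$ are injective on $\cH$. We may regard the $\cH^{r}$ as subsheaves of $\cH^{\infty}$, with $f$ the inclusion and $v$ multiplication by $p$. The module $\cH/v=F^{*}(\cE/p)$ vanishes in negative degrees, so $\cH^{r}=p\cH^{r+1}$ for $r<0$. Hence $\cH^{0}=\cH^{-\infty}=\widehat{\cL}$. The absence of $f$-torsion in $\cH/v$ says that $\cH^{r}\cap p\cH^{\infty}=p\cH^{r+1}$. By induction,
\[
\cH^{r}=\{m\in\cH^{\infty}\mid p^{r}m\in\cH^{0}\}.
\]
So $\cH$ is standard. Let $\tau$ be the map $\cH^{0}\to\widehat{\cH^{\infty}}=F^{*}\widehat{\cL}$.

Suppose that $m\in F^{*}\widehat{\cL}$ and $p^{r}m=\tau(h)$. Since $\cH^{\infty}/p^{r}=F^{*}\widehat{\cL}/p^{r}$, we can write $h=p^{r}m'$ in $\cH^{\infty}$. Then $m'\in\cH^{r}$. As $F^{*}\widehat{\cL}$ is $p$-torsion-free, $m$ is the image of $m'$. The sheaf in part 2) is therefore the image of $\cH^{r}$, and its image modulo $p$ is $(\cH/v)^{r}=F^{*}(\Fil_{r}\cL/p)$.
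\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:strict}, Lemma \ref{lem:support} and fact (e), Theorem \ref{thm:abstract} applies to $\cM_{\varphi}$ and $\cN_{\varphi}$ whenever $n\leq p$. This proves 4).

If $n<p$, all the $\cB^{i}_{r}(\cN_{\varphi})$ are Cohen--Macaulay by Theorem \ref{thm:overW}. Suppose instead that $n=p$ and that there is no torsion. Then the differentials $\beta_{r}$ of $\cN_{\varphi}$ vanish at $f=1$. Since $\cB_{1}(\cN_{\varphi})$ has no $f$-torsion, induction on $r$ shows that they vanish. So $\cB_{r}=\cB_{1}$ is again Cohen--Macaulay. In both cases, 1) and 2) follow from Theorem \ref{thm:abstract} and Lemma \ref{lem:lattice}.

For 3), suppose that $\cH^{i}(\cM_{\varphi})^{-\infty}$ is $p$-torsion-free. By \eqref{eq:ends}, the differentials $\beta_{r}$ of $\cM_{\varphi}$ with target in degree $i$ vanish at both ends. Their images are thus killed by powers of both $f$ and $v$. They lie in rigid gauges, so they are zero. Hence $\cH^{i}(\cM_{\varphi})$ is $p$-torsion-free, and it is standard by 1). The converse is part of the definition.
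\end{proof}

\section{Applications}

We first treat intersection complexes. Keep the assumptions of Theorem \ref{thm:main}, with $n<p$. Let $E'$ be a union of components of $E$, and mark the objects attached to $(X,E',\varphi)$ with a prime. We have $\Lambda'_{\varphi}\subset\Lambda_{\varphi}$. There are natural maps $\cN'_{\varphi}\to\cN_{\varphi}$ and $\cM'_{\varphi}\to\cM_{\varphi}$, compatible with \eqref{eq:realize}.

\begin{cor}\label{cor:IC}
Let $\mathcal{I}$ be the $p$-saturation of the image of $\bH^{i}(\cM'_{\varphi})\to\bH^{i}(\cM_{\varphi})$. Let $\cL$ be the $p$-saturation of the image of $\cL'^{i}\to\cL^{i}$, with the filtration induced from $\cL^{i}$. Then parts 1) and 2) of Theorem \ref{thm:main} hold for $\mathcal{I}$ and $\cL$.
\end{cor}

\begin{proof}
Consider the two-term complexes
\[
\cN''=[\bH^{i}(\cN'_{\varphi})\to\bH^{i}(\cN_{\varphi})],\qquad\cM''=[\bH^{i}(\cM'_{\varphi})\to\bH^{i}(\cM_{\varphi})].
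\]
By Theorem \ref{thm:abstract}, $\cM''$ realizes $\cN''$. Indeed, the third isomorphism of \eqref{eq:realize} commutes with the differentials because it does so at $f=1$.

Over $W(\overline{k})$, choose transverse coordinates and form
\[
M''=[\bH^{i+n}(M'_{1})\to\bH^{i+n}(M_{1})].
\]
As $M_{1}$ and $M'_{1}$ are elementary, the terms of $M''$ are free, with generators in degrees $0,\dots,n$, and their formation commutes with specialization. The isomorphisms used in the proof of Theorem \ref{thm:overW} are compatible with $M'_{1}\to M_{1}$. So $M''$ is elementary by Proposition \ref{prop:interpolation}. By Lemma \ref{lem:Mellin} and Proposition \ref{prop:local}, all the Bockstein sheaves of $\cN''$ are Cohen--Macaulay. Their $p$-supports lie in $\Lambda_{\varphi}$.

Let $\mathcal{Q}$ and $\mathcal{Q}_{\cN}$ be the cokernels of $\cM''$ and $\cN''$, modulo $p$-power torsion. By Theorem \ref{thm:abstract}, $\mathcal{Q}$ realizes $\mathcal{Q}_{\cN}$, compatibly with the quotient maps. Since $\mathcal{Q}$ has no $v$-torsion and $\mathcal{Q}_{\cN}$ has no $p$-torsion, $\mathcal{I}=\ker(\bH^{i}(\cM_{\varphi})\to\mathcal{Q})$ realizes $\cE=\ker(\bH^{i}(\cN_{\varphi})\to\mathcal{Q}_{\cN})$. Moreover $\cE/p$ embeds in $\bH^{i}(\cN_{\varphi})/p$, so it has no $f$-torsion. Now apply Lemma \ref{lem:lattice}.
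\end{proof}

Suppose that $\varphi$ is a resolution of a subscheme $S\subset Y$, and that $U$ is the preimage of a smooth affine open subset over which $\varphi$ is an isomorphism. Take $E'=\emptyset$ and $i=0$. Then $\cL[p^{-1}]$ is the intersection complex of the generic fibre of $S$; see \cite[\S9]{D}. So for projective $S$ we obtain Mazur's theorem for this complex at explicit primes, whereas \cite[Corollary 9.5]{D} obtains it after localization.

\begin{rem}
The method gives a short proof of Saito's strictness and Cohen--Macaulay theorems for $\int_{\varphi}j_{\star}\cO_{U}$, for any proper morphism $\varphi$ in characteristic zero. The statement is local on $Y$. By compactification and resolution, we may assume that $X$ is proper and that $Y$ is a projective space. Lemma \ref{lem:residue} gives $M_{1}(m)\cong M_{1}(0)$ for every $m\in\mathbb{Z}_{\geq0}^{N}$. The Hodge to de Rham spectral sequence of $\Omega^{\bullet}_{X}(\log Z)(-A_{0})$ degenerates \cite[\S10]{EV}, so $\delta(1,-m)=0$ for all such $m$. Hence $\delta=0$, and the proof of Proposition \ref{prop:local} applies unchanged.
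\end{rem}

Finally we examine Sard's condition.

\begin{prop}\label{prop:necessary}
Let $\varphi:X\to Y$ be a finite morphism of smooth projective $W$-schemes of any dimension, with $E$ as above. If the Hodge spectral sequence of $\cM_{\varphi}$ degenerates, then the special fibre satisfies Sard's condition. So for $n\leq p$ the two properties are equivalent.
\end{prop}

\begin{proof}
Put $\cE=\cH^{0}(\cN_{\varphi}\dq p)$. By degeneration and \eqref{eq:N}, the sheaf $\cE/f$ is the direct image, under a finite map, of a line bundle on the zero scheme of $\varphi^{*}\xi$. Its support is therefore all of $\Lambda_{\varphi}$.

Let $\eta$ be a generic point of $\Lambda_{\varphi}$. Apply Lemma \ref{lem:mult} to $\cE$, and Lemma \ref{lem:conj} to $\cM_{\varphi}\dq f$. We get
\[
p^{\dim\overline{\eta}}\,\ell_{\eta}(\cE/f)=\ell_{\eta}(\cE^{\circ})\leq p^{d_{Y}}\ell_{\eta}(\cE/f).
\]
Hence $\dim\overline{\eta}\leq d_{Y}$.
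\end{proof}

\begin{example}\label{ex:Frob}
Let $\varphi:\PP^{1}_{W}\to\PP^{1}_{W}$ be the map $x\mapsto x^{p}$, with $E=\emptyset$. On the special fibre $d\varphi=0$. So $\Lambda_{\varphi}=T^{*}Y_{k}$, and \eqref{eq:N} becomes
\[
\cN_{\varphi}\dq p\cong\bigl[\varphi_{*}\cO_{X_{k}}\otimes\cR_{Y_{k}}\xrightarrow{\ d\otimes f\ }\varphi_{*}\Omega^{1}_{X_{k}}\otimes\cR_{Y_{k}}\bigr].
\]
Here $d$ is a map of constant rank $p-1$ between vector bundles of rank $p$. The cokernel has $f$-torsion, so the Hodge spectral sequence of $\cM_{\varphi}$ does not degenerate.

At $f=0$, both cohomology sheaves $\cG^{i}$ are vector bundles of rank $p$ on $T^{*}Y_{k}$. At $f=1$, both are locally free of rank one over $\cD_{Y_{k}}$, and so of rank $p^{2}$ over its centre. Thus equality holds in Lemma \ref{lem:conj} for $C=\cM_{\varphi}\dq f$, and the conjugate spectral sequence degenerates. So the two degenerations are not equivalent for coherent $F^{-1}$-gauges over a curve.
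\end{example}

\section{Appendix: the Divided Frobenius}

We prove Proposition \ref{prop:FM}. The construction is that of \cite{FM} and \cite{K1}; see \cite{Fa} for logarithmic versions. We include it because we need the twist by $\cO(-A)$ and the full range $n<p$.

\begin{proof}
We may replace $X$ by its formal completion, with the logarithmic structure given by $Z$. Cover it by finitely many affine opens $\mathfrak{U}_{\alpha}$ with coordinates adapted to $Z$. Let $F_{\alpha}$ be the lift of Frobenius which raises these coordinates to the $p$th power.

For a tuple $I=(\alpha_{0},\dots,\alpha_{q})$, let $\mathcal{P}_{I}$ be the completed logarithmic divided power envelope of $\bigcap\mathfrak{U}_{\alpha_{i}}$ in $\prod\mathfrak{U}_{\alpha_{i}}$, with divided power ideal $J$. Locally it is a completed divided power polynomial algebra over $\cO_{X}$, in variables $y_{\nu}$ \cite[\S\S5--6]{K2}. In particular it is $p$-torsion-free. It is also the envelope of the special fibre, so the product of the $F_{\alpha_{i}}$ induces a lift $F$ of Frobenius on it.

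The pullbacks of $\cO(-A)$ from the various factors generate the same invertible ideal of $\mathcal{P}_{I}$, and $F$ preserves this ideal. Let $C_{I}$ be the logarithmic de Rham complex with coefficients in it. Put
\[
\Fil^{r}C_{I}^{a}=J^{[r-a]}C_{I}^{a},\qquad Q_{I}=\sum_{r=0}^{n}p^{n-r}\Fil^{r}C_{I}.
\]

Locally $C_{I}$ is the completed tensor product of $\Omega^{\bullet}(-A)$ with the de Rham complex of $W\langle y_{\nu}\rangle$. Give $y_{\nu}$ and $dy_{\nu}$ weight one. Each part of positive weight of the second factor is contractible. The part of weight $w$ of $Q_{I}$ is the tensor product of the corresponding part of the second factor with the complex $p^{\max(n-w-\bullet,0)}\Omega^{\bullet}(-A)$. So restriction to the diagonal gives quasi-isomorphisms
\[
C_{I}\to(\Omega^{\bullet}(-A),d),\qquad Q_{I}\to(p^{n-\bullet}\Omega^{\bullet}(-A),d)\cong(\Omega^{\bullet}(-A),pd).
\]

We have $F(y_{\nu})\equiv y_{\nu}^{p}\equiv0\bmod p$, and the valuation of $p^{w}/w!$ is at least $\min(w,p-1)$. Also $F$ is divisible by $p$ on one-forms. Hence $F(\Fil^{r}C_{I})\subset p^{r}C_{I}$ for $r<p$. Since $n<p$, we obtain maps $p^{-n}F:Q_{I}\to C_{I}$, which are compatible as $I$ varies. Taking \v{C}ech complexes gives a semilinear morphism
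\[
(\Omega^{\bullet}(-A),pd)\to(\Omega^{\bullet}(-A),d)
\]
in the derived category of sheaves. On $\mathfrak{U}_{\alpha}$ it is $p^{-a}F_{\alpha}^{*}$ in degree $a$.

Modulo $p$, this is the inverse Cartier quasi-isomorphism onto $\Omega^{\bullet}(-pA)$, followed by the quasi-isomorphism \eqref{eq:floor}. The derived sections of both sides are perfect complexes of $W$-modules. So the induced map between them is an isomorphism, by Nakayama's lemma.

For $Z_{1}\subset Z$ we use the same covering and the same lifts. The natural maps between the two systems of envelopes respect $F$ and the filtrations, which gives the compatibility.
\end{proof}

\end{document}
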